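# An asymptotic matrix–tree theorem for connected spanning subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirchhoff's theorem counts the spanning trees of any graph. The Bender–Canfield–McKay formula counts connected spanning subgraphs with any number of edges, but only in the complete graph. We show that one determinant counts the connected spanning subgraphs with $m$ edges, up to a factor $1+o(1)$, in every $n$-vertex expander whose degrees are comparable and at least $\sqrt n\log n$, however slowly the surplus $m-n$ grows. We also find the asymptotic probability that a sparse inhomogeneous random graph is connected, and show that $\sqrt n$ is the degree threshold for this determinantal formula. Special cases give the asymptotic numbers of connected bipartite and multitype graphs, which at linear surplus were known only up to a factor $e^{o(n)}$.

## 1. Introduction

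### Previous work

Let $N(G,m)$ be the number of connected spanning subgraphs of $G$ with $m$ edges. Wright [17] found the asymptotics of $N(K_n,m)$ for fixed $m-n$, and Bender, Canfield and McKay [5] found them for all $m$. Other proofs and refinements are due to Pittel and Wormald [14], van der Hofstad and Spencer [12], and de Panafieu [13]. Stepanov [16] found the asymptotic probability that $G(n,c/n)$ is connected.

Much less is known for other host graphs.

- For complete bipartite hosts, Do, Erde, Kang and Missethan [9] gave upper bounds on the count, and Clancy [8] treated fixed surplus. Chinyaev [7] obtained the connectivity probability in several regimes.
- For inhomogeneous random graphs, Andreis, König, Langhammer and Patterson [2] found the connectivity probability up to a factor $e^{o(n)}$.
- Andreis and Veshaj [3] counted connected bipartite and multitype graphs of linear surplus up to a factor $e^{o(n)}$. They describe the asymptotic enumeration of connected bipartite graphs as an open question, and they leave the subexponential factor undetermined.

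We obtain $1+o(1)$ asymptotics, assuming neither symmetry nor a bounded number of vertex types.

### Results

Let $|V|=n\to\infty$. Make each pair $uv$ an edge independently with probability $p_{uv}\in[0,1)$, where $p_{vv}=0$. Let $\mathrm{Rel}$ be the probability that the resulting graph is connected. Put
$$d_u=\sum_v p_{uv},\qquad q_u=\prod_v(1-p_{uv}),\qquad \rho_u=1-q_u,$$
$$P_{uv}=\frac{p_{uv}}{d_u},\qquad K_{uv}=\frac{q_u}{\rho_u}\cdot\frac{p_{uv}}{1-p_{uv}}.$$
Fix $R\ge1$ and $g\in(0,1]$. Let $d>0$ and $\Delta\ge2$ depend on $n$, and put $c=\min(d,1)$. We assume:

- **(H1)** $d\le d_u\le Rd$ and $p_{uv}\le d/\Delta$ for all $u,v$.
- **(H2)** The second largest eigenvalue of $P$ is at most $1-g$.
- **(H3)** $c^2n\to\infty$ and $c\Delta/\log\Delta\to\infty$.

For percolation with parameter $p$ on a graph of minimum degree $\Delta$, take $d=p\Delta$. Bipartite graphs are allowed.

**Theorem 1.** Under (H1)–(H3),
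$$\mathrm{Rel}=e^{-\mathcal E+o(1)}\,\det(I-K)\prod_v\rho_v,\qquad 0\le\mathcal E\le C(R,g)\,\frac n{\Delta^2}.$$
In particular, $\mathrm{Rel}\sim\det(I-K)\prod_v\rho_v$ if $\Delta/\sqrt n\to\infty$. For percolation on $\Delta$-regular graphs satisfying (H2), with $d$ fixed and $\Delta\to\infty$, this condition is also necessary.

For smaller $\Delta$, formula (7) below still gives $\mathrm{Rel}$ up to a factor $1+o(1)$.

For example, on a $\Delta$-regular expander with $\Delta\gg\sqrt n$ and adjacency eigenvalues $\nu_i$, Theorem 1 reads
$$\mathrm{Rel}\sim\prod_{i=1}^n\bigl(1-(1-p)^\Delta-p(1-p)^{\Delta-1}\nu_i\bigr).$$

Call a sequence of simple graphs $G=(V,E)$ *admissible* if all degrees $D_v$ lie in $[\Delta,R\Delta]$, where $\Delta\ge\sqrt n\log n$, and simple random walk satisfies (H2). Define
$$x=e^t,\qquad w=\log(1+x),\qquad \psi(t)=\sum_v\log\bigl(2\sinh(D_vw/2)\bigr).$$

**Theorem 2.** Let $G$ be admissible, with adjacency matrix $A$. Suppose $m-n\to\infty$ and $|E|-m\to\infty$. Let $t$ solve $\psi'(t)=m$. Then
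$$N(G,m)\sim\frac{\det\bigl(\operatorname{diag}((1+x)^{D_v}-1)-xA\bigr)}{x^m(1+x)^{|E|}\sqrt{2\pi\psi''(t)}} .$$

A solution exists because $\psi'$ tends to $n$ at $-\infty$ and to $|E|$ at $+\infty$. The matrix divided by $x$ tends to Kirchhoff's Laplacian as $x\to0$. The case $G=K_n$ is the problem treated in [12]. For $G=K_{i,j}$ the matrix $A$ has rank two, which gives the following.

**Corollary 3.** Let $i\asymp j\to\infty$, $m-i-j\to\infty$ and $ij-m\to\infty$. With $t$ chosen as in Theorem 2, the number of connected bipartite graphs with labelled classes of sizes $i,j$ and with $m$ edges is asymptotic to
$$\frac{(2\sinh(jw/2))^i\,(2\sinh(iw/2))^j}{x^m\sqrt{2\pi\psi''(t)}}\left(1-\frac{ijx^2}{(e^{iw}-1)(e^{jw}-1)}\right).$$

We can also prescribe several edge counts.

**Theorem 4.** Let $G$ be admissible. Colour its edges with a fixed number $k$ of colours, each used $\Theta(|E|)$ times. For $t\in\mathbb R^k$, put $p_e=e^{t_i}/(1+e^{t_i})$ on edges of colour $i$, and set
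$$\psi(t)=\sum_v\log(2\sinh(W_v/2)),\qquad W_v=-\log q_v.$$
Suppose $e^{t_i}\asymp1/\Delta$ for all $i$, and $\mathbf m=\nabla\psi(t)\in\mathbb Z^k$. Then the number of connected spanning subgraphs with $m_i$ edges of each colour $i$ is asymptotic to
$$\frac{e^{\psi(t)-t\cdot\mathbf m}\det(I-K)}{\sqrt{\det(2\pi\nabla^2\psi(t))}}.$$

This replaces the factor $e^{o(n)}$ in the main theorem of [3] by $1+o(1)$ whenever each prescribed count is zero or of order $n$; see Section 5. We do not treat bounded surplus.

### Method

Van der Hofstad and Spencer condition each vertex to choose at least one neighbour, and then reduce to a one-dimensional walk. We keep the conditioning but study the sink components of the resulting random digraph. Inclusion–exclusion over the sinks that are cycles gives exactly $\det(I-K)$. The main work is to control all other sinks.

The relation between connectivity and sinks underlies the cluster-popping algorithm [10, 11]. The induction giving (6) is the standard local lemma argument; compare [15].

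## 2. Reduction to sinks

The letters $C,a$ denote positive constants. Operations on vectors are coordinatewise, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are Euclidean. Put
$$\mathbf d=(d_v),\quad \mathrm{vol}=\sum_vd_v,\quad \pi=\frac{\mathbf d}{\mathrm{vol}},\quad \langle f,f'\rangle_d=\sum_vd_vf_vf'_v,\quad \eta=\frac1\Delta+\frac1{cn}.$$
The hypotheses give $\Delta\le n$, $\Delta\to\infty$ and $\eta=o(c)$.

The matrix $P$ is self-adjoint for $\langle\cdot,\cdot\rangle_d$, and (H2) gives
$$\langle f,f-Pf\rangle_d\ge g\,\mathrm{vol}\,\operatorname{Var}_\pi f,\tag{1}$$
$$p(T,T^c):=\sum_{u\in T,\,v\notin T}p_{uv}\ge \frac{gd}{Rn}|T||T^c|.\tag{2}$$
For $0<z<1$ we also have
$$\sum_{j\ge1}z^j(P^j)_{uv}\le C\Bigl(\frac1{n(1-z)}+\frac1\Delta\Bigr).\tag{3}$$
Indeed, the sum is an entry of $zP+z^2P(I-zP)^{-1}P$. The constant eigenvector contributes at most $\pi_v/(1-z)$. On its orthogonal complement the inverse has norm $O(1/g)$, and the rows and columns of $P$ have norm $O(\Delta^{-1/2})$.

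### The random digraph

Independently for each $u$, form a set $B_u$ by including each $v$ independently with probability $p_{uv}$. Draw arcs from $u$ to $B_u$. Let $Q$ be the law of this digraph conditioned on every $B_u$ being nonempty. The sets $B_u$ remain independent under $Q$, and $K_{uv}=Q(B_u=\{v\})$.

A *sink* is a strongly connected component with no outgoing arc. Below, $H$ ranges over strongly connected digraphs on subsets of $V$, with $|H|\ge2$ vertices. Write
$$\mathrm{wt}(H)=Q(H\text{ is a sink})=\prod_{u\in H}Q\bigl(B_u=N_H^+(u)\bigr).$$
Define
$$\lambda_u=\frac{d_u}{\rho_u}=\mathbb E_Q|B_u|,\qquad \mu(T)=\frac1{\mathrm{vol}}\sum_{u\in T}\lambda_u\asymp\frac{|T|}{cn}.$$

**Lemma 5.** Let $\mathcal U$ be the event that there is exactly one sink, and call that sink $H_*$. Then
$$\mathrm{Rel}=\Bigl(\prod_v\rho_v\Bigr)\,\mathbb E_Q[\mathbf 1_{\mathcal U}\,\mu(H_*)].\tag{4}$$

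*Proof.* Breadth-first search backwards from $v$ in the unconditioned digraph queries each unordered pair at most once. It therefore has the law of breadth-first search in the undirected graph. So $\mathrm{Rel}$ is the probability that every vertex reaches $v$.

This event does not depend on $B_v$, and it forces all other $B_u$ to be nonempty. Hence
$$Q(\mathcal U,\ v\in H_*)=\rho_v\,\mathrm{Rel}\Big/\prod_u\rho_u.$$
Multiply by $\lambda_v/\mathrm{vol}$ and sum over $v$. ∎

Given $\varepsilon$, call $H$ *typical* if $|\mu(H)-1|\le\varepsilon$.

**Proposition 6.** There are $\kappa,C_0>0$, depending only on $R$ and $g$, with the following property. Let $\mathcal F$ consist of all directed cycles and all $H$ with $|H|\le\kappa cn$. Fix $b>0$ and $\varepsilon\in(0,1/4)$, and put $\mathrm{wt}^*(H)=\mathrm{wt}(H)e^{b\eta|H|}$. For large $n$:

- **(a)** $\sum_{H\in\mathcal F,\ H\ni v}\mathrm{wt}^*(H)\le C_0\eta$ for every $v$.
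- **(b)** The sum of $\mathrm{wt}^*(H)$ over non-cycles $H\in\mathcal F$ is at most $C_0n\eta^2$.
- **(c)** The sum of $\mathrm{wt}^*(H)$ over atypical $H\notin\mathcal F$ is $o(1)$. So is the sum of $\mathrm{wt}^*(H)\mathrm{wt}^*(H')$ over vertex-disjoint typical $H,H'\notin\mathcal F$.

We prove this in Sections 3 and 4.

### Proof of Theorem 1

For $\mathcal G\subseteq\mathcal F$ and $U\subseteq V$, let $Z_{\mathcal G}(U)$ be the $Q$-probability that no member of $\mathcal G$ contained in $U$ is a sink. Distinct sinks are disjoint, and events on disjoint vertex sets are independent. Thus, for $v\in U$,
$$Z_{\mathcal G}(U)=Z_{\mathcal G}(U-v)-\sum_{H\in\mathcal G:\ v\in H\subseteq U}\mathrm{wt}(H)Z_{\mathcal G}(U\setminus H).\tag{5}$$
Take $b=2C_0+1$. Induction on $|U|$ gives
$$Z_{\mathcal G}(U)\le Z_{\mathcal G}(U-v)\le e^{2C_0\eta}Z_{\mathcal G}(U).\tag{6}$$
Indeed, the induction hypothesis and (a) bound the sum in (5) by $C_0\eta Z_{\mathcal G}(U-v)$, and $1-C_0\eta\ge e^{-2C_0\eta}$.

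Put $Z=Z_{\mathcal F}(V)$. By (6), $Z_{\mathcal F}(V\setminus T)\le e^{2C_0\eta|T|}Z$ for every $T$. We use this to evaluate the expectation in (4).

- By (a), the case $H_*\in\mathcal F$ contributes at most $Z\sum_{H\in\mathcal F}\mathrm{wt}^*(H)\mu(H)=O(Z\eta/c)=o(Z)$.
- Since $\mu(H)\le Ce^{\eta|H|}$, part (c) shows that atypical $H_*\notin\mathcal F$ contribute $o(Z)$.
- The event that no sink belongs to $\mathcal F$ has probability $Z$. By (c), outside a part of probability $o(Z)$, it has no atypical sink and at most one typical sink. Every finite digraph has a sink, so there is then exactly one, and it is typical.

Since $\varepsilon$ is arbitrary, the expectation is $(1+o(1))Z$. With inclusion–exclusion, this gives
$$\mathrm{Rel}\sim Z\prod_v\rho_v,\qquad Z=\sum_{\substack{\{H_1,\dots,H_j\}\subseteq\mathcal F\\ \text{vertex-disjoint}}}(-1)^j\prod_i\mathrm{wt}(H_i).\tag{7}$$

If $\mathcal C$ is the family of cycles, the corresponding expansion of $Z_{\mathcal C}(V)$ is the permutation expansion of $\det(I-K)$. Add the other members of $\mathcal F$ one at a time, using
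$$Z_{\mathcal G\cup\{H\}}(V)=Z_{\mathcal G}(V)-\mathrm{wt}(H)Z_{\mathcal G}(V\setminus H).$$
By (6), each addition multiplies the probability by a number between $1-\mathrm{wt}^*(H)$ and $1-\mathrm{wt}(H)$. Therefore (a) and (b) give
$$\sum_{H\in\mathcal F\setminus\mathcal C}\mathrm{wt}(H)\le\log\frac{\det(I-K)}Z\le2C_0n\eta^2\le\frac{4C_0n}{\Delta^2}+o(1).$$
This proves the formula.

In the regular case with $d$ fixed, there are $n\binom\Delta2$ digraphs $u\leftrightarrow v\leftrightarrow u'$, each of weight $\Theta(\Delta^{-4})$. The left side is then $\Omega(n/\Delta^2)$, which proves necessity. ∎

## 3. The size of a reachable set

**Lemma 7.** Suppose $d\to d_\infty\in[0,\infty)$. Let $S$ be the set of vertices reachable from a given set $S_0$ of one or two vertices, including $S_0$ itself. Put $s=|S|$. For every $\varepsilon>0$ there are $C,\delta>0$ such that, for large $n$, all $S_0$ and all $r\ge1$,
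$$Q\bigl(r\le s\le4r,\ |\mu(S)-1|>\varepsilon\bigr)\le Ce^{-\delta cr}.$$

Fix a small $\varepsilon$. Say that a statement holds *overwhelmingly* if the probability that it fails while $r\le s\le4r$ is at most $C_\varepsilon e^{-\delta_\varepsilon cr}$. We show that $\mu(S)=1+O(\varepsilon^{1/4})$ overwhelmingly. Implicit constants in this section may depend on $d_\infty$ but not on $\varepsilon$. We may assume $cr\ge1/\varepsilon$.

### 3.1 Exploration and martingales

Put $M_{uv}=Q(v\in B_u)=\lambda_uP_{uv}$. Since $d$ is bounded,
$$\rho_u=(1-e^{-d_u})(1+O(c/\Delta)),\qquad \lambda_u=1+d_u/2+O(c^2+c/\Delta).$$
The matrix $M$ has entries $O(1/\Delta)$ and bounded row and column sums. Also $M\le CM^{\mathsf T}$ entrywise.

Explore $S$ by revealing $B_{u_1},\dots,B_{u_s}$ in breadth-first order. Define
$$\Gamma_t=\bigcup_{i\le t}B_{u_i},\qquad h_t(v)=\sum_{i\le t}M_{u_iv}.$$
Omitting the time index means taking $t=s$. Thus $S=\Gamma\cup S_0$, and $h=M^{\mathsf T}\mathbf 1_S$ has bounded entries and sum between $s$ and $Cs$. Put
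$$y=h/\mathbf d=P(\mathbf 1_S/\rho),\qquad \bar y=\mathbb E_\pi y=\mu(S).$$

**Linear estimate.** Let $f_t$ be predictable vectors with uniformly bounded entries, and put
$$N=\sum_{t\le s}\sum_vf_t(v)\bigl(\mathbf 1_{v\in B_{u_t}}-M_{u_tv}\bigr).$$
Let $\mathcal V$ be either of the two quantities
$$\sum_{t,v}M_{u_tv}f_t(v)^2,\qquad cs+\sum_{t,v}M_{u_tv}(f_t(v)-1)^2.$$
Then, for $\ell>0$,
$$Q(|N|>\varepsilon\mathcal V+\ell)\le2e^{-\varepsilon\ell/C}.\tag{8}$$

To prove this, use $\log\mathbb Ee^{\gamma(\xi-\mathbb E\xi)}\le\gamma^2\mathbb E[\xi^2e^{|\xi|}]$ for $|\gamma|\le1$. Take $\xi=\sum_{v\in B}f(v)$ or $\xi=\sum_{v\in B}f(v)-1$, where $B=B_u$. In these two cases $\xi^2$ is at most
$$|B|\sum_{v\in B}f(v)^2,\qquad\text{respectively}\qquad 2\sum_{v\in B}\bigl(|B|(f(v)-1)^2+|B|-1\bigr).$$
Given $v\in B$, the variable $|B|-1$ is a sum of independent Bernoulli variables with total mean $O(c)$. Hence $\mathbb E[\xi^2e^{|\xi|}]$ is at most a constant times the increment of $\mathcal V$. So $\exp(\gamma N_t-C\gamma^2\mathcal V_t)$ is a supermartingale. Taking $\gamma=\pm\varepsilon/C$ gives (8).

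**Quadratic estimate.** For predictable sets $J_t\subseteq V\setminus\Gamma_{t-1}$, put
$$Y_t(v)=\sum_{i\le t}\mathbf 1_{v\in J_i}\bigl(\mathbf 1_{v\in B_{u_i}}-M_{u_iv}\bigr).$$
For any deterministic matrix $W$ with $0\le W\le C(M+M^2)$ entrywise, overwhelmingly
$$\langle Y,WY\rangle=O\bigl(\varepsilon(cs+\|h\|^2)\bigr).\tag{9}$$

To see this, write $D_t=Y_t-Y_{t-1}$ and expand
$$\langle Y,WY\rangle=\sum_t\langle(W+W^{\mathsf T})Y_{t-1},D_t\rangle+\sum_t\langle D_t,WD_t\rangle.$$
We have $|Y_t|\le\mathbf 1_S+h$ and $M\mathbf 1_S\le Ch$. So all the vectors $|(W+W^{\mathsf T})Y_t|$ are dominated by one vector with bounded entries and norm $O(\|h\|)$. Estimate (8), with $\mathcal V=O(\|h\|^2)$ and $\ell=\varepsilon cr$, handles the first sum.

The terms of the second sum are bounded in absolute value by $\zeta_t=C\min(|B_{u_t}|^2/\Delta,|B_{u_t}|)$. The conditional mean of $e^{\zeta_t}$ is $1+O(1/\Delta)$. Since $c\Delta\to\infty$, overwhelmingly $\sum_t\zeta_t\le\varepsilon cr$. This proves (9).

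**Test functions depending on the outcome.** Let $[0,C]^V$ be a box containing all possible $h$. Let $\Phi$ be a deterministic $O(1)$-Lipschitz map from this box to vectors with bounded entries. Then overwhelmingly
$$\langle\Phi(h),\ \mathbf 1_S-(1-e^{-h})\rangle=O(\varepsilon n).\tag{10}$$

For the proof, consider the martingales
$$X_t(v)=\frac{\mathbf 1_{v\notin\Gamma_t}}{\Pi_t(v)}-1,\qquad \Pi_t(v)=\prod_{i\le t}(1-M_{u_iv})=e^{-h_t(v)(1+O(1/\Delta))}.$$
Their increments are $-\mathbf 1_{v\notin\Gamma_{t-1}}(\mathbf 1_{v\in B_{u_t}}-M_{u_tv})/\Pi_t(v)$, and $\Pi_t$ is predictable. The left side of (10) equals $-\langle\Phi(h)e^{-h},X\rangle+o(n)$.

We now use Maurey's sampling argument. Sample $j=\lceil n/\sqrt\Delta\rceil$ independent uniform elements of $S$, and multiply the sum of the corresponding rows of $M$ by $s/j$. The mean squared distance from $h$ is $O(n^2/(j\Delta))=o(n)$. After truncation to the box, we obtain a deterministic family of at most $n\binom{n+j}j=e^{o(n)}$ vectors $\hat h$ that approximates every possible $h$ within $o(\sqrt n)$.

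For each $\hat h$, estimate (8) gives $\langle\Phi(\hat h)e^{-\hat h},X\rangle=O(\varepsilon n)$, except with probability $2e^{-\varepsilon^2n/C}$. A union bound and $\|X\|=O(\sqrt n)$ prove (10).

### 3.2 The case $d_\infty>0$

**Step 1: overwhelmingly $s=\Omega(n)$.** Here $\lambda_v$ is bounded away from $1$. Choose constants $a,\alpha>0$ with $\lambda_v\ge(1+a)(1+\alpha d_v)$ for all $v$. Take
$$J_t=\{v\notin\Gamma_{t-1}:h_{t-1}(v)<\alpha d_v\},\qquad \phi=\min(y,\alpha).$$
Then
$$(1+\alpha d_v)\mathbf 1_S(v)\ge d_v\phi_v+Y(v).$$
Indeed, if $v\in J_t\cap B_{u_t}$ for some $t$, then $v\in S$ and $Y(v)\le1$. Otherwise $Y(v)\le-d_v\phi_v$. Consequently
$$y\ge(1+a)(P\phi+\xi),\qquad \xi=P(Y/\mathbf d).$$
By (9) and (8), overwhelmingly $\|\xi\|^2=O(\varepsilon s)$ and $\langle1,\xi\rangle_d=\sum_vY(v)=O(\varepsilon s)$.

Let $L=\{v:y_v>\alpha\}$. Since $|L|=O(s)$, Cauchy–Schwarz gives $\sum_{L^c}d_v\xi_v=O(\sqrt\varepsilon s)$. Now
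$$0=\langle1,\phi-P\phi\rangle_d\ge\sum_Ld_v(\alpha-P\phi)_v+\frac a{1+a}\sum_{L^c}h(v)+\sum_{L^c}d_v\xi_v.$$
The first two sums are nonnegative, so both are $O(\sqrt\varepsilon s)$.

The first sum is at least $\alpha\,p(L,L^c)-\sum_{L^c}h(v)$, so $p(L,L^c)=O(\sqrt\varepsilon s)$. Since $h$ is bounded and has sum at least $s$, we also get $|L|=\Omega(s)$. By (2), $|L^c|=O(\sqrt\varepsilon n)$. Thus $|L|\ge n/2$ and $s=\Omega(n)$.

**Step 2: identifying $\bar y$.** Put $f_v=(1-e^{-d_vy_v})/(1-e^{-d_v})$. As a function of $y_v$, this fixes $0$ and $1$. On the bounded range in question, its first derivative and its negated second derivative are of order one. Hence $f_v-y_v$ has the sign and order of $y_v(1-y_v)$, and $f_v-1$ has the sign and order of $y_v-1$.

Let $\chi(z)$ be one of the functions $(z-1)_+$, $1$ and $z$. Estimate (10), with $\Phi(h)=\lambda P\chi(f)$, gives $\langle\chi(f),y-Pf\rangle_d=O(\varepsilon n)$. Equivalently,
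$$\langle\chi(f),y-f\rangle_d+\langle\chi(f),f-Pf\rangle_d=O(\varepsilon n).$$
The second term equals $\frac12\sum_{u,v}p_{uv}(\chi(f_u)-\chi(f_v))(f_u-f_v)\ge0$. We use the three choices in turn.

- The first gives $\sum_v(y_v-1)_+^2=O(\varepsilon n)$, and so $\sum_v(y_v-f_v)_+=O(\sqrt\varepsilon n)$.
- The second then gives $\sum_v|y_v-f_v|=O(\sqrt\varepsilon n)$.
- The third, with (1), gives $\operatorname{Var}_\pi f=O(\sqrt\varepsilon)$, and hence $\operatorname{Var}_\pi y=O(\sqrt\varepsilon)$.

Therefore
$$\bar y(1-\bar y)=\mathbb E_\pi[y(1-y)]+\operatorname{Var}_\pi y=O(\sqrt\varepsilon).$$
Step 1 gives $\bar y=\Omega(1)$, so $\bar y=1+O(\sqrt\varepsilon)$.

### 3.3 The case $d_\infty=0$

Apply (10) with $\Phi=1$. Since $\sum_vh(v)=s+O(cs)$, we get $\sum_v(h-1+e^{-h})(v)=O(\varepsilon n)$. Thus $\|h\|^2=O(\varepsilon n)$, and $s\le\sqrt n\|h\|$ gives
$$\beta:=\max_v\bar yd_v=O(s/n)=O(\sqrt\varepsilon).$$

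Take $J_t=V\setminus\Gamma_{t-1}$. Then $\mathbf 1_\Gamma=h^\circ+Y$, where $0\le h^\circ\le h$ and $h^\circ=h$ outside $S$. Put
$$\Lambda=cs+\|h\|^2+\langle h,\mathbf 1_S\rangle.$$
Overwhelmingly, each of
$$\|MY\|^2,\quad\|M^{\mathsf T}Y\|^2,\quad\langle Y,MY\rangle,\quad\langle\mathbf d,Y\rangle,\quad\sum_vX(v)\tag{11}$$
is $O(\varepsilon\Lambda)$. The first three bounds follow from (9), and the fourth from (8). For the last, use the second choice of $\mathcal V$ in (8), with $f_t=\mathbf 1_{V\setminus\Gamma_{t-1}}/\Pi_t$. Here $(f_t-1)^2\le\mathbf 1_S+Ch^2$, so $\mathcal V=O(\Lambda)$.

**Step 1: $h$ is nearly proportional to $\mathbf d$.** We have
$$h=M^{\mathsf T}\mathbf 1_S\le M^{\mathsf T}h+\xi\le(1+Cc)\,\mathbf d\,Py+\xi,$$
where $\xi=M^{\mathsf T}(Y+\mathbf 1_{S_0})$ has norm $O(\sqrt{\varepsilon\Lambda})$. Take the inner product with $y\ge0$, apply (1), and multiply by $c$. For $z=h-\bar y\mathbf d$, this gives
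$$\|z\|^2=O(c\|h\|^2+\|h\|\|\xi\|)=O(\sqrt\varepsilon\Lambda).\tag{12}$$
At each vertex, either $h\le2\beta$ or $h\le2|z|$. Therefore
$$\sum_Vh(v)^3+\sum_Sh(v)^2=O(\sqrt\varepsilon\Lambda).\tag{13}$$

**Step 2: identifying $\bar y$.** By (11),
$$\langle h,Y\rangle=\langle\mathbf 1_S,MY\rangle=\langle h^\circ,MY\rangle+\langle Y,MY\rangle+O(1)=O(\sqrt\varepsilon\Lambda).$$
With (13), it follows that
$$\langle h,\mathbf 1_S\rangle=\langle h,h^\circ\rangle+O(\sqrt\varepsilon\Lambda)=\|h\|^2+O(\sqrt\varepsilon\Lambda).\tag{14}$$
Taylor expansion, (13), and $\lambda_u=1+d_u/2+o(c)$ give
$$\begin{aligned}\sum_vX(v)&=\sum_V(e^{h(v)}-1)-\sum_Se^{h(v)}+O(1+s/\Delta)\\&=\tfrac12\langle\mathbf d,\mathbf 1_S\rangle+\tfrac12\|h\|^2-\langle h,\mathbf 1_S\rangle+O(\sqrt\varepsilon\Lambda).\end{aligned}$$
Using (11) and (14), we obtain
$$\langle\mathbf d,\mathbf 1_S\rangle=\|h\|^2+O(\sqrt\varepsilon\Lambda).\tag{15}$$

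The left side of (15) is of order $cs$. So (14) and (15) imply $\Lambda\asymp\|h\|^2\asymp cs\asymp\bar y\|\mathbf d\|^2$. Finally, (11) and (12) give
$$\|h\|^2=\bar y^2\|\mathbf d\|^2+O(\varepsilon^{1/4}\Lambda),$$
$$\langle\mathbf d,\mathbf 1_S\rangle=\langle\mathbf d,h\rangle+O\bigl(c\langle h,\mathbf 1_S\rangle+\varepsilon\Lambda\bigr)=\bar y\|\mathbf d\|^2+O(\varepsilon^{1/4}\Lambda).$$
Substituting in (15) and dividing by $\bar y\|\mathbf d\|^2$ yields $\bar y=1+O(\varepsilon^{1/4})$. This proves Lemma 7. ∎

## 4. Proof of Proposition 6

It suffices to consider subsequences on which $d$ converges in $[0,\infty]$ and stays on one side of a constant $d_0=d_0(R,g)\ge1$ chosen below. The constants $\kappa\le1/2$ and $C_0$ will not depend on the subsequence.

### 4.1 Large $d$

A sink containing $v$ contains a spanning tree directed away from $v$, and an arc into $v$. If it is not a cycle, it contains a further arc.

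The sum of $\prod p_e$ over such trees with $s$ vertices is at most $4^s(Rd)^{s-1}$. The two extra arcs contribute factors of at most $sd/\Delta$ and $s^2d/\Delta$. If $s\le(1-\gamma)n$, then by (2) the absence of outgoing arcs contributes at most $e^{-g\gamma ds/R}$. For $d\ge1$, the conditioning in $Q$ costs at most $2^s$.

Hence, for $d$ sufficiently large in terms of $R,g,\gamma$, and $s\le(1-\gamma)n$,
$$\sum_{H\ni v,\ |H|=s}\mathrm{wt}(H)\le\frac{e^{-2s}}\Delta,\qquad \sum_{\substack{H\ni v,\ |H|=s\\ \text{not a cycle}}}\mathrm{wt}(H)\le\frac{e^{-2s}}{\Delta^2}.\tag{16}$$
For large $d$ we also have $K_{uv}\le2p_{uv}e^{1-d_u}\le e^{-2}P_{uv}$. So the first bound in (16) holds for cycles of every length. Taking $\gamma=1/2$ defines $d_0$ and proves (a) and (b) for $d>d_0$.

If $d\to\infty$, then $\mu(V)\to1$. Two disjoint typical sinks are then impossible, and an atypical sink omits at least $\gamma n$ vertices for some $\gamma=\gamma(\varepsilon,R)>0$. Thus (16) also proves (c) when $d\to\infty$.

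### 4.2 Parts (a) and (b) for $d\le d_0$

We have $q_ud_u/\rho_u\le d_u/(e^{d_u}-1)\le(1+d/2)^{-1}$. Therefore, for some $a>0$,
$$Q(B_u=B)\le e^{-4ac}(Cc)^{|B|-1}\prod_{v\in B}P_{uv}.\tag{17}$$
Put $z=e^{-2ac}$, and take $n$ large enough that $b\eta\le ac$. By (3), the cycles through $v$ have total $\mathrm{wt}^*$ at most $C\eta$.

We claim that, summing over $H\ni v$ with $|H|\le s$ and exactly $|H|+k$ arcs,
$$\sum_H\mathrm{wt}(H)z^{-|H|}\le C\eta\,\frac{(Cc\eta s^2)^k}{k!}.\tag{18}$$

Encode $H$ by an ear decomposition. Choose a cycle through $v$ and list its vertices. Process the list in order. When its $i$th vertex is reached, exactly one of that vertex's outgoing arcs has been used. Take the other $k_i$ arcs in any order. Extend each through distinct unlisted vertices until it meets the list, and append the new vertices to the list. Strong connectivity makes this possible, and the procedure exhausts $H$.

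Each $H$ has at least $\prod_ik_i!$ encodings, and this product depends only on $H$. By (17), $\mathrm{wt}(H)z^{-|H|}$ is at most $(Cc)^k$ times the product of $zP_{uu'}$ over all arcs $uu'$.

Fix $(k_1,\dots,k_s)$, padding with zeros. The start of each ear is determined by the earlier data, and its end has at most $s$ choices. Sum over the ears from last to first. By (3), each contributes at most $Cs\eta$, and the initial cycle contributes at most $C\eta$. Finally,
$$\sum_{k_1+\dots+k_s=k}\ \prod_i\frac1{k_i!}=\frac{s^k}{k!}.$$
This proves (18).

Put $s_0=\varepsilon_0/\eta$, where $\varepsilon_0=\varepsilon_0(R,g)$ is small. For $s\le2s_0$, sum (18) over $k\ge1$. The non-cycles through $v$ with $s/2<|H|\le s$ have total $\mathrm{wt}^*$ at most
$$Cc\eta^2s^2\exp(Cc\eta s^2-acs/2)\le Cc\eta^2s^2e^{-acs/4}.$$
Summing over dyadic $s$ gives $O(\eta^2/c)=o(\eta)$, as needed for (a). For (b), also sum over $v$ and divide each term by $s/2$. This gives $O(n\eta^2)$.

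It remains to treat $s_0<|H|\le\kappa cn$. Choose $\kappa\le\varepsilon_0/2$ so that $|H|\le\kappa cn$ implies $\mu(H)<1/2$. If $\Delta\ge cn$, this range is empty. Otherwise $cs_0\ge\varepsilon_0c\Delta/2\gg\log\Delta$.

A sink containing $v$ is exactly the set reachable from $v$. Lemma 7, summed dyadically with $\eta=o(c)$, therefore bounds the total $\mathrm{wt}^*$ through $v$ in this range by $O(e^{-\delta cs_0/2})=o(\eta^2)$. Parts (a) and (b) follow.

### 4.3 Part (c) for bounded $d$

Consider either one atypical $H\notin\mathcal F$ or two disjoint typical $H,H'\notin\mathcal F$. Let $T$ be the set of all their vertices. Then $|T|>\kappa cn$ and $|\mu(T)-1|>\varepsilon$. Each of the one or two digraphs has $\Omega(|T|)$ vertices.

Choose one or two starting vertices, respectively, independently from $\pi$. Let $S$ be the set reachable from them.

**Claim.** Conditionally on the specified digraphs being sinks, the following has probability at least $e^{-o(c|T|)}$, uniformly: $S$ consists of $T$ and $O(1/c)$ other vertices, and contains no other sink.

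*Proof.* Let $\theta>0$ be a small constant. If $|T|>\theta\Delta$, require each starting vertex to lie in its own specified sink. This has probability $\Omega(c^2)$, and $\log(1/c)\le\log\Delta=o(c|T|)$.

Otherwise put $L=\lfloor\theta n/|T|\rfloor=O(1/c)$, and run a stationary $P$-walk for $L$ steps. By (3),
$$\sum_{j=1}^L(P^j)_{uv}\le C(L/n+1/\Delta).$$
Given a visit to a vertex of $H$ at a specified time, reversibility bounds the probability of any other visit to $T$ by $4C\theta\le1/2$. So, with probability at least $(L+1)\pi(H)/2=\Omega(1)$, the walk first enters $T$ in $H$ within $L$ steps. The same holds for $H'$.

The probability that a walk repeats a vertex is $O(L\eta)=o(1)$. The probability that two independent walks meet is $O((L+1)^2/n)=o(1)$. Thus, with probability $\Omega(1)$, the walks stopped at $T$ are disjoint simple paths into their respective sinks.

Now require each path vertex outside $T$ to have its successor as its only out-neighbour. These events are disjoint for different paths with the same starting vertices. Since $K\ge e^{-Cc}P$ entrywise and $L=O(1/c)$, their total probability is $\Omega(1)$. ∎

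On the event in the claim, $\mu(S)=\mu(T)+o(1)$ and $|S|\le2|T|$, because $c^2n\to\infty$. Moreover, the outcome determines the specified sinks, up to order.

Hence Lemma 7, with $\varepsilon/2$, bounds the sum of $\mathrm{wt}(H)$, or of $\mathrm{wt}(H)\mathrm{wt}(H')$, over $r\le|T|<2r$ by $Ce^{-\delta cr+o(cr)}$. Passing to $\mathrm{wt}^*$ costs a factor $e^{2b\eta r}=e^{o(cr)}$. The sum over dyadic $r\ge\kappa cn$ tends to zero. This proves Proposition 6, and completes the proof of Theorem 1. ∎

## 5. Prescribing the number of edges

We use two published facts. Here “log-concave” includes the absence of internal zeros.

**(F1)** [4] Suppose integer random variables $X_n$ have log-concave laws, $\sigma_n\to\infty$, and $(X_n-a_n)/\sigma_n$ converges to a standard normal law. Then $\sigma_n\Pr(X_n=j)-\varphi((j-a_n)/\sigma_n)\to0$ uniformly in $j$, where $\varphi$ is the standard normal density.

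**(F2)** [1, 6] For a matroid on $E$, the polynomial
$$\sum_{J\text{ independent}}z_0^{|E|-|J|}\prod_{e\in J}z_e$$
is Lorentzian. This property is preserved by differentiation and by nonnegative linear substitutions. The coefficients of a bivariate Lorentzian polynomial are log-concave.

The complements of connected spanning subgraphs are the independent sets of the cographic matroid. So (F2) shows that $N(G,m)$ is log-concave in $m$. It also shows that the counts by the number of edges of one colour are log-concave when each other colour has either a prescribed count or a fixed weight per edge. Indeed, prescribing a count amounts to differentiating and setting a variable to zero. Fixing a weight amounts to substituting a multiple of $z_0$.

### Proof of Theorem 2

Put $p=x/(1+x)$ and $d=\Delta p$. With $z_v=D_vw/2$,
$$m=\psi'(t)=\frac pw\sum_vz_v\coth z_v\le n+Cn(\Delta w)^2.$$
Since $c\asymp\min(1,\Delta w)$ and $m-n\to\infty$, we get $c^2n\to\infty$. Then $c\Delta/\log\Delta\to\infty$ by admissibility. So Theorem 1 applies at $t$ and at every $t'=t+o(1)$. It gives
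$$\sum_jN(G,j)e^{jt'}=(1+e^{t'})^{|E|}\,\mathrm{Rel}\sim e^{\psi(t')}\det(I-K(t')).\tag{19}$$

Put $\sigma^2=\psi''(t)$. We claim that $\sigma\to\infty$ and that, for $t'=t+O(1/\sigma)$,
$$\psi'''(t')=O(\sigma^2),\qquad\det(I-K(t'))\sim\det(I-K(t)).\tag{20}$$

Suppose first that $\Delta w\ge10\log n$. Then $\psi-|E|w$ and its first three derivatives are $o(1)$, and $K_{uv}\le n^{-8}$, throughout $t+o(1)$. Thus $m=|E|p+o(1)$ and $\sigma^2=|E|p(1-p)+o(1)\to\infty$. The claim follows.

Otherwise $w\to0$. Put $\omega=\Delta w$, and write $\psi(t)=\Psi(\tau)$ with $\tau=\log w$. Differentiating $\Psi'=\sum_vz_v\coth z_v$ gives
$$\Psi'=O(n(1+\omega)),\qquad\Psi''\asymp n\min(\omega^2,\omega),\qquad\Psi'''=O(\Psi'').$$
Also $\tau'=1+O(w)$ and $\tau'',\tau'''=O(w)$, while
$$w\Psi'/\Psi''=O\bigl(w+1/(\omega\Delta)\bigr)=o(1).$$
So $\sigma^2\sim\Psi''=\Omega(c^2n)$ and $\psi'''=O(\sigma^2)$.

For the determinant, $\frac{d}{dt}K_{uv}=(1-\lambda_u)K_{uv}$, and $(\lambda_u-1)\sum_vK_{uv}=O(c)$. Section 4 shows that $K\le e^{-ac}P$ entrywise for some $a>0$. By (3), the off-diagonal entries of $(I-K)^{-1}$ are therefore $O(\eta)$. Hence
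$$\frac d{dt}\log\det(I-K)=\sum_{u\ne v}(\lambda_u-1)K_{uv}\bigl((I-K)^{-1}\bigr)_{vu}=O(cn\eta)=o(\sigma).$$
This proves (20).

Let $X$ have law proportional to $N(G,j)e^{jt}$. By (19) and (20),
$$\mathbb Ee^{u(X-m)/\sigma}\to e^{u^2/2}\qquad\text{for every real }u.$$
So $X$ is asymptotically normal, and (F1) and (F2) give $\Pr(X=m)\sim(2\pi\sigma^2)^{-1/2}$. The theorem follows from (19) and the identity
$$e^{\psi(t)}\det(I-K)=(1+x)^{-|E|}\det\bigl(\operatorname{diag}((1+x)^{D_v}-1)-xA\bigr).\qquad∎$$

### Proof of Theorem 4

The probabilities on the edges of $G$ are within a constant factor of one another. Comparison of the quadratic forms in (1) gives (H2) with a smaller constant $g$. Theorem 1 therefore gives the multivariate version of (19), with $c\asymp1$.

As above, the first derivatives of $\log\det(I-K)$ are $O(n\eta)=o(\sqrt n)$. The second and third derivatives of $\psi$ are $O(n)$. Let $W_{v,i}$ be the contribution of colour $i$ to $W_v$. Differentiation and Cauchy–Schwarz give
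$$u^{\mathsf T}\nabla^2\psi\,u\ge\sum_v\frac{\sinh W_v-W_v}{4\sinh^2(W_v/2)}\sum_iW_{v,i}u_i^2-o(n)\|u\|^2\ge an\|u\|^2.\tag{21}$$

Pass to a subsequence on which $\nabla^2\psi/n\to\Sigma$. Let $X$ be the vector of colour counts of a connected spanning subgraph chosen with weight $e^{t\cdot X}$. Then
$$\mathbb Ee^{u\cdot(X-\mathbf m)/\sqrt n}\to e^{u^{\mathsf T}\Sigma u/2}\qquad(u\in\mathbb R^k).$$

Let primes denote coordinates $2,\dots,k$, and let $\varphi_\Sigma$ be the centred normal density with covariance $\Sigma$. After tilting by $e^{u'\cdot X'/\sqrt n}$, the variable $X_1$ is still asymptotically normal, and its law is log-concave. So (F1) gives
$$\sqrt n\,\mathbb E\bigl[\mathbf 1_{X_1=m_1}e^{u'\cdot(X'-\mathbf m')/\sqrt n}\bigr]\to\int\varphi_\Sigma(0,z')e^{u'\cdot z'}\,dz'.$$
This determines the asymptotics of $\Pr(X_1=m_1)$. It also shows that, conditionally on $X_1=m_1$, the moment generating function of the remaining scaled coordinates converges to that of the conditional Gaussian.

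Log-concavity survives the conditioning, by (F2). Repeating the argument for each coordinate gives $n^{k/2}\Pr(X=\mathbf m)\to\varphi_\Sigma(0)$. Together with (19), this proves the theorem. ∎

**Application to multitype graphs.** In the setting of [3], suppose each prescribed edge count is zero or of order $n$. Let $G$ contain all pairs of vertices whose types have a nonzero prescribed count, and colour each edge by its pair of types. The irreducibility assumption of [3] makes $G$ admissible.

Under their strict surplus assumption, Andreis and Veshaj construct a kernel $\kappa^*$ such that $\nabla\psi/n$, evaluated at $e^t=\kappa^*/n$, converges to the prescribed edge densities. As a function of $t+\log n$, the function $\psi/n$ converges locally in $C^2$. The limit has positive definite Hessian by (21). Hence $\nabla\psi(t)=\mathbf m$ has a solution with $ne^t\to\kappa^*$, and Theorem 4 applies.

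## References

1. N. Anari, K. Liu, S. Oveis Gharan, C. Vinzant, Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids, *Proc. Amer. Math. Soc.* 152 (2024).
2. L. Andreis, W. König, H. Langhammer, R. I. A. Patterson, A large-deviations principle for all the components in a sparse inhomogeneous random graph, arXiv:2111.13200.
3. L. Andreis, M. Veshaj, Counting connected multitype graphs with prescribed edge counts, arXiv:2606.17912.
4. E. A. Bender, Central and local limit theorems applied to asymptotic enumeration, *J. Combin. Theory Ser. A* 15 (1973).
5. E. A. Bender, E. R. Canfield, B. D. McKay, The asymptotic number of labeled connected graphs with a given number of vertices and edges, *Random Structures Algorithms* 1 (1990).
6. P. Brändén, J. Huh, Lorentzian polynomials, *Ann. of Math.* 192 (2020).
7. B. Chinyaev, On the asymptotics of the connectivity probability of random bipartite graphs, arXiv:2504.10640.
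8. D. Clancy Jr., Asymptotics for the number of bipartite graphs with fixed surplus, arXiv:2411.09419.
9. T. A. Do, J. Erde, M. Kang, M. Missethan, Component behaviour and excess of random bipartite graphs near the critical point, arXiv:2105.14883.
10. I. Gorodezky, I. Pak, Generalized loop-erased random walks and approximate reachability, *Random Structures Algorithms* 44 (2014).
11. H. Guo, M. Jerrum, A polynomial-time approximation algorithm for all-terminal network reliability, *SIAM J. Comput.* 48 (2019).
12. R. van der Hofstad, J. Spencer, Counting connected graphs asymptotically, *European J. Combin.* 27 (2006).
13. É. de Panafieu, Analytic combinatorics of connected graphs, arXiv:1605.08597.
14. B. Pittel, N. C. Wormald, Counting connected graphs inside-out, *J. Combin. Theory Ser. B* 93 (2005).
15. J. B. Shearer, On a problem of Spencer, *Combinatorica* 5 (1985).
16. V. E. Stepanov, On the probability of connectedness of a random graph $\mathcal G_m(t)$, *Theory Probab. Appl.* 15 (1970).
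17. E. M. Wright, The number of connected sparsely edged graphs, *J. Graph Theory* 1 (1977).
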